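\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\bu}{\mathbf U}
\newcommand{\bv}{\mathbf V}
\newcommand{\bw}{\mathbf W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\emph{Step #1.}\quad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[The optimal index]{Homomorphisms into mapping class groups. The optimal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group with infinitely many conjugacy classes of homomorphisms to the mapping class group of a closed surface of genus $g\ge 2$ has a subgroup of index at most $4^g-1$ that splits. For $g\ge 120$ no smaller bound holds, even for finitely presented groups. We also give a bound for punctured surfaces, and show that the group itself acts without a fixed point on a CAT(0) cube complex whose dimension is at most the complexity of the surface.
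\end{abstract}

\maketitle

Say that a group \emph{splits} if it acts on a simplicial tree with no global fixed point. Behrstock, Dru\c{t}u and Sapir \cite[Theorem 1]{BDS2} proved that a finitely presented group with infinitely many conjugacy classes of homomorphisms to a mapping class group has a finite index subgroup that splits. The purpose of this note is to find the exact index, assuming only finite generation.

\begin{theorem}\label{main}
Let $S$ be a closed orientable surface of genus $g\ge 2$.
\begin{enumerate}
\item Every finitely generated group with infinitely many conjugacy classes of homomorphisms to $\MCG(S)$ has a subgroup of index at most $4^g-1$ that splits.
\item If $g\ge 120$, there is a finitely presented group with infinitely many conjugacy classes of homomorphisms onto $\MCG(S)$ in which no subgroup of index less than $4^g-1$ splits.
\end{enumerate}
\end{theorem}

Part (1) is a special case of the next statement. Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures and complexity $\xi(S)=3g-3+p\ge1$. Mapping classes preserve the orientation and may permute the punctures. Put
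$$
N(S)=\begin{cases} p & \text{if } g=0,\\ (2^g-1)\max\{2^g+1,\ 2|\chi(S)|\} & \text{if } g\ge 1.\end{cases}
$$
This number is at least $\max\{p,\xi(S),4^g-1\}$. It equals $4^g-1$ when $|\chi(S)|\le 2^{g-1}$, and in particular when $S$ is closed.

\begin{theorem}\label{upper}
Let $\Gamma$ be a finitely generated group with infinitely many conjugacy classes of homomorphisms to $\MCG(S)$. Then
\begin{enumerate}
\item some subgroup of index at most $N(S)$ in $\Gamma$ splits;
\item $\Gamma$ acts with no global fixed point on a CAT(0) cube complex of dimension at most $\xi(S)$.
\end{enumerate}
\end{theorem}

The example behind Theorem \ref{main}(2) works for any number of punctures, so $N(S)$ is optimal whenever $g\ge120$ and $|\chi(S)|\le 2^{g-1}$. We do not determine the optimal index for the other surfaces. Some restriction on the genus is needed in Theorem \ref{main}(2). The genus two mapping class group is a central extension by $\Z/2$ of that of the six-punctured sphere, so there Theorem \ref{upper} gives $6$ in place of $15$.

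In \cite{BDS2} the index is governed by the coloring of subsurfaces due to Bestvina, Bromberg and Fujiwara \cite{BBF}, and it is not estimated. As recorded in \cite{BDS2}, stronger forms of that theorem were announced by Groves. Earlier finiteness theorems concern groups with property (T) \cite{BDS} and purely pseudo-Anosov embeddings \cite{Bo2,DF}. Groves and Hull \cite{GH} treat sequences of homomorphisms from a finitely generated group that diverge in the curve graph, and we use their work. For related results on colorable hierarchically hyperbolic groups see \cite{Oh}. We know of no earlier sharp bound on the index.

We do not use the asymptotic cone of $\MCG(S)$. We descend through the complexities of subsurfaces until we find one orbit that is responsible for the divergence. As in \cite{BBF,BDS2}, Behrstock's inequality turns overlapping subsurfaces into a tree, but here it suffices to find an orbit of a subgroup whose disjointness graph is disconnected. We do this with homology classes and winding numbers, which were used to color curve graphs by Gaster, Greene and Vlamis \cite{GGV}. The proof of optimality builds on the work of Berrick, Gebhardt and Paris \cite{BGP} on subgroups of small index. It obtains fixed points from commuting conjugates, in the manner of Bridson \cite{Br}.

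\smallskip

A \emph{domain} is an isotopy class of connected essential subsurfaces of $S$, other than pairs of pants. We include $S$ itself, and also annuli, to which we give complexity $0$. Two distinct domains of equal complexity are either disjoint or \emph{overlap} (they are neither disjoint nor nested). A family of pairwise disjoint domains has at most $\xi(S)$ members. The \emph{pieces} of a multicurve $\sigma$ are the annuli about its curves and the components of $S\setminus\sigma$ other than pairs of pants. A domain that is not cut by $\sigma$ lies in a piece.

We write $\CC(U)$ for the curve graph of a domain $U$, $\pi_U$ for the subsurface projection to it, and $d_U$ for the distance between projections. The group $\MCG(S)$ acts properly and cocompactly on the marking graph. The following facts are standard.

\begin{proposition}\label{facts}
There is a constant $E=E(S)$ with the following properties, in which $\mu,\nu$ denote arbitrary markings.
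\begin{enumerate}
\item \cite{MM1,MM2} The graph $\CC(U)$ is $E$-hyperbolic, and is quasi-isometric to a line if $U$ is an annulus. The projections are equivariant and uniformly coarsely Lipschitz on the marking graph. A multicurve cutting $U$ projects to a set of diameter at most $E$.
\item \cite[Theorem 6.12]{MM2} The distance between $\mu$ and $\nu$ is bounded in terms of $\max_U d_U(\mu,\nu)$.
\item \cite[Lemma 2.5]{BHS} If $d_V(\mu,\nu)\le D$ for all $V$ of complexity greater than $k$, then the number of $U$ of complexity $k$ with $d_U(\mu,\nu)>E$ is bounded in terms of $D$.
\item \cite{Be} If $U$ and $V$ overlap, then $\min\{d_U(\mu,\partial V),d_V(\mu,\partial U)\}\le E$.
\item \cite{BM} Any three markings have a \emph{centroid}: a marking whose projection to each $\CC(U)$ is within $E$ of every side of the triangle spanned by their projections.
\item \cite[Section 3]{BKMM} Let $\sigma$ be a multicurve, and for each piece $W$ let $\mu_W$ be a marking of $W$ (a point of $\CC(W)$ if $W$ is an annulus). There is a marking $\mu$ with $d_U(\mu,\sigma)\le E$ whenever $\sigma$ cuts $U$, and $d_U(\mu,\mu_W)\le E$ whenever $U\subseteq W$.
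\end{enumerate}
\end{proposition}

Real trees enter only through the next statement.

\begin{proposition}[Groves--Hull, Guirardel]\label{rips}
Let $\Lambda$ be a group with a finite generating set $F$. Consider a sequence of homomorphisms $\rho_n$ from $\Lambda$ to the stabilizers of domains $W_n$. If the numbers
$$\ell_n=\min_{x\in\CC(W_n)}\ \max_{\lambda\in F}\ d_{W_n}(x,\rho_n(\lambda)x)$$
are unbounded, then $\Lambda$ splits.
\end{proposition}

\begin{proof}
After passing to a subsequence and conjugating, we have $W_n=W$ and $\ell_n\to\infty$. Rescaling by $\ell_n$ gives an action of $\Lambda$ on an $\R$-tree with no fixed point. If the minimal subtree is a line, as it is when $W$ is an annulus, then $\Lambda$ maps onto $\Z$ or onto the infinite dihedral group.

If $W$ is not an annulus, then $\MCG(W)$ acts acylindrically on $\CC(W)$. This is proved in \cite{Bo1} and is classical for the Farey graph. By \cite[Lemma 4.7]{GH}, the limit quotient of $\Lambda$ acts on the tree so that unstable arcs have stabilizers of uniformly bounded finite order. The Main Theorem of \cite{Gu} and its corollary then show that this quotient splits, unless the minimal subtree is a line.
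\end{proof}

Until Theorem \ref{upper} is proved, we fix a finitely generated group $\Gamma$, pairwise non-conjugate homomorphisms $\rho_n\colon\Gamma\to\MCG(S)$, and a non-principal ultrafilter $\omega$. Then $\Gamma$ acts on the ultrapowers of the sets of domains, multicurves, markings and homology classes. We use the same words for elements of these ultrapowers, and write $\bu=(U_n)^\omega$ for domains. A relation such as disjointness holds when it holds $\omega$-almost surely. We put $d_\bu=\lim_\omega d_{U_n}\in[0,\infty]$, with no rescaling.

A \emph{galaxy} of $\bu$ is an equivalence class in $\Pi\,\CC(U_n)/\omega$ for the relation $d_\bu<\infty$. A \emph{section} over a set of domains is a choice of a galaxy for each of them. Two sections are \emph{almost equal} if they differ at only finitely many domains. A marking $\mu$ defines a section $s_\mu$ by projection, and $\gamma s_\mu=s_{\gamma\mu}$.

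\begin{defn}
Let $\OO$ be an infinite $\Gamma$-orbit of domains and let $\mu$ be a marking. The pair $(\OO,\mu)$ is \emph{wild} if, over $\OO$, the section $s_\mu$ is almost equal to each of its $\Gamma$-translates, but is not almost equal to any $\Gamma$-invariant section.
\end{defn}

To produce a wild pair, we first deal with the finite orbits.

\begin{lemma}\label{finite}
If no subgroup of index at most $\xi(S)$ in $\Gamma$ splits, then there is a marking $\mu$ such that $s_\mu$ is $\Gamma$-invariant over the set of domains with finite orbit.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $\Gamma$-invariant multicurve, possibly empty, with as many components as possible. Let $\bw=(W_n)^\omega$ be one of its pieces. The stabilizer $\Gamma_\bw$ has index at most $\xi(S)$, so it is finitely generated and does not split. We choose $\mu_\bw$ as follows.

Suppose that $\bw$ is not an annulus and contains an essential non-peripheral curve with finite $\Gamma_\bw$-orbit. This orbit fills $\bw$. Otherwise the boundary of the subsurface that it fills, together with its $\Gamma$-translates, would enlarge $\sigma$. Hence $\rho_n(\Gamma_\bw)$ has finite image in $\MCG(W_n)$ $\omega$-almost surely. A mapping class group has finitely many conjugacy classes of finite subgroups \cite[Chapter 7]{FM}. So we can choose a marking $\mu_\bw$ of $\bw$ that each element of $\Gamma_\bw$ moves a finite distance.

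In the remaining case, $\bw$ is the only domain with finite orbit contained in $\bw$. By Proposition \ref{rips}, $\Gamma_\bw$ fixes a galaxy of $\bw$, and we choose $\mu_\bw$ projecting into it.

Make these choices for one piece in each orbit, and translate them to the other pieces. Then $d_\bu(\gamma\mu_\bw,\mu_{\gamma\bw})<\infty$ for every $\gamma\in\Gamma$, every piece $\bw$, and every $\bu\subseteq\gamma\bw$ with finite orbit. Let $\mu$ be given by Proposition \ref{facts}(6). We get $d_\bu(\mu,\gamma\mu)<\infty$ for every $\bu$ with finite orbit that lies in a piece. Any other $\bu$ is cut by $\sigma$, and then both $\mu$ and $\gamma\mu$ project near $\pi_\bu(\sigma)$.
\end{proof}

\begin{proposition}\label{wild}
If no subgroup of index at most $\xi(S)$ in $\Gamma$ splits, then there is a wild pair.
\end{proposition}

\begin{proof}
Suppose there is none. Let $\mathcal U_k$ be the set of domains that have finite orbit or have complexity at least $k$. We show by descending induction that some $s_\mu$ is $\Gamma$-invariant over $\mathcal U_k$. For $k=\xi(S)+1$ this is Lemma \ref{finite}.

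Let $s_\mu$ be invariant over $\mathcal U_{k+1}$, with $\mu=(\mu_n)^\omega$, and let $\gamma\in\Gamma$. The numbers $d_V(\mu_n,\rho_n(\gamma)\mu_n)$, for $V$ of complexity greater than $k$, are $\omega$-almost surely bounded by a single constant. To see this, apply invariance to a sequence of domains $V_n$ that maximize them. By Proposition \ref{facts}(3), the sections $s_\mu$ and $s_{\gamma\mu}$ are almost equal over $\mathcal U_k$.

Applying this to the generators of $\Gamma$, we find that $s_\mu$ is invariant over all but finitely many orbits in $\mathcal U_k$. The exceptional orbits are infinite, and none of them forms a wild pair with $\mu$. So there is an invariant section $s$ over $\mathcal U_k$ that agrees with $s_\mu$ outside a finite set $B$ of domains with infinite orbits.

By Neumann's separation lemma \cite{Ne}, there are $\gamma_1,\gamma_2\in\Gamma$ such that no two of the sets $B,\gamma_1B,\gamma_2B$ have a common element. At each domain in $\mathcal U_k$, at least two of $s_\mu,s_{\gamma_1\mu},s_{\gamma_2\mu}$ agree with $s$. Hence the centroid $\mu'$ of $\mu,\gamma_1\mu,\gamma_2\mu$ satisfies $s_{\mu'}=s$ over $\mathcal U_k$. This completes the induction.

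For $k=0$, the same maximizing argument and Proposition \ref{facts}(2) show that $\omega$-almost surely the $\rho_n$-images of the generators move $\mu_n$ a bounded distance. Thus infinitely many $\rho_n$ fall into finitely many conjugacy classes, a contradiction.
\end{proof}

In Lemmas \ref{descent}--\ref{walls}, $(\OO,\mu)$ is a wild pair.

\begin{lemma}\label{descent}
Let $\Lambda\le\Gamma$ have finite index, and let $C\subseteq\OO$ be non-empty and $\Lambda$-invariant. Then $s_\mu|_C$ is not almost equal to a $\Lambda$-invariant section.
\end{lemma}

\begin{proof}
Suppose it is almost equal to such a section $s$. We may assume that $\Lambda$ is normal and that $C$ is a $\Lambda$-orbit. Over $\gamma C$, the $\Lambda$-invariant section $\gamma s$ is almost equal to $s_{\gamma\mu}$, hence to $s_\mu$. As $\OO$ is a finite disjoint union of such translates, $s_\mu$ is almost equal over $\OO$ to a $\Lambda$-invariant section. That section is unique, because all $\Lambda$-orbits in $\OO$ are infinite. It is therefore $\Gamma$-invariant, contrary to wildness.
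\end{proof}

We make $\OO$ into a graph by joining distinct disjoint domains, and call a non-empty subset \emph{connected} if it spans a connected subgraph. Two subsets $C,C'$ are \emph{transverse} if every member of $C$ overlaps every member of $C'$.

Let $C,C'$ be connected and transverse. For $\bu\in C$, the projections $\pi_\bu(\partial\bv)$ with $\bv\in C'$ all lie in one galaxy, by Proposition \ref{facts}(1). This defines a section $s_{C'}$ over $C$, and in the same way we get a section $s_C$ over $C'$. Proposition \ref{facts}(4) shows that for every marking $\nu$,
\begin{equation}\label{beh}
s_\nu|_C=s_{C'}\qquad\text{or}\qquad s_\nu|_{C'}=s_C .
\end{equation}

\begin{lemma}\label{two}
No two connected subsets of $\OO$ whose stabilizers have finite index in $\Gamma$ are transverse.
\end{lemma}

\begin{proof}
If $C,C'$ were such subsets, then $s_C$ and $s_{C'}$ would be invariant under a finite index subgroup. Then \eqref{beh} with $\nu=\mu$ would contradict Lemma \ref{descent}.
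\end{proof}

\begin{lemma}\label{walls}
\begin{enumerate}
\item If a finite index subgroup $\Lambda\le\Gamma$ does not split, then every $\Lambda$-orbit in $\OO$ is connected.
\item $\Gamma$ acts with no global fixed point on a CAT(0) cube complex of dimension at most $\xi(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\step1 Let $\Lambda$ be any finite index subgroup. Suppose that a $\Lambda$-orbit in $\OO$ is partitioned into infinitely many \emph{blocks}, which $\Lambda$ permutes. Consider the pairs $(C,s)$, where $C$ is a block and $s$ is a section over $C$, for which the set
$$Y(C,s)=\{\lambda\in\Lambda : s_{\lambda\mu}|_C=s\}$$
is non-empty. When $Y(C,s)\ne\Lambda$, this set and its complement form a wall in $\Lambda$. The family of walls is $\Lambda$-invariant. Two given elements of $\Lambda$ are separated by $Y(C,s)$ for only finitely many pairs $(C,s)$. In particular, each wall comes from finitely many pairs. Let $X$ be the dual CAT(0) cube complex \cite{Sa,Ni}. Its dimension is the largest number of pairwise crossing walls.

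We claim that $\Lambda$ fixes no point of $X$. Otherwise a finite index subgroup $\Lambda_0$ fixes a vertex. This vertex is a $\Lambda_0$-invariant choice of a side of each wall, and all but finitely many of the chosen sides contain $1$. Let $\mathcal A$ be the set of pairs $(C,s)$ such that $Y(C,s)$ is either $\Lambda$ or a chosen side. Then $\mathcal A$ is $\Lambda_0$-invariant, and for all but finitely many $C$ the only pair in $\mathcal A$ over $C$ is $(C,s_\mu|_C)$. All $\Lambda_0$-orbits of blocks are infinite, so $\mathcal A$ has exactly one pair over every block. Thus $\mathcal A$ defines a $\Lambda_0$-invariant section. Over each exceptional block this section is the restriction of some $s_{\lambda\mu}$, so it is almost equal to $s_\mu$. This contradicts Lemma \ref{descent}.

\medskip
\step2 Walls coming from the same block do not cross. Neither do walls coming from two connected transverse blocks $C,C'$. Indeed, the sets
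$$Z=\{\lambda: s_{\lambda\mu}|_C\ne s_{C'}\},\qquad Z'=\{\lambda: s_{\lambda\mu}|_{C'}\ne s_{C}\}$$
are disjoint by \eqref{beh}. Every wall from $C$ has a side contained in $Z$, and every wall from $C'$ has a side contained in $Z'$.

For (1), note that a disconnected $\Lambda$-orbit has infinitely many components, by Lemma \ref{two}. Taking these as the blocks makes $X$ a tree, so $\Lambda$ splits. For (2), take $\Lambda=\Gamma$ and let the blocks be singletons. Pairwise crossing walls then come from distinct, pairwise disjoint domains, so $\dim X\le\xi(S)$.
\end{proof}

It remains to find a subgroup of small index with a disconnected orbit. The next lemma is about ordinary domains of $S$, and we shall apply it termwise.

\begin{lemma}\label{hat}
Let $U,V$ be distinct disjoint domains in one $\MCG(S)$-orbit. Then $S\setminus U$ has a unique component on which $|\chi|$ is largest. The complement $\widehat U$ of this component is connected, and it is disjoint from the subsurface $\widehat V$ defined in the same way.
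\end{lemma}

\begin{proof}
Let $W$ be the component of $S\setminus U$ containing $V$, and let $W'$ be the component of $S\setminus V$ containing $U$. The set $S\setminus W$ is connected and misses $V$, so it lies in $W'$. Thus $S\setminus W$ and $S\setminus W'$ are disjoint.

If $W_0\neq W$ is another component of $S\setminus U$, then $W_0\cup U\subseteq W'$, so $|\chi(W_0)|\le|\chi(W')|$. Equality would make $U$ an annulus parallel to a boundary curve of $V$. As $V$ would then be an annulus too, we would have $U=V$. So the inequality is strict. The largest value of $|\chi|$ on a complementary component is the same for $U$ and $V$, hence it is not attained by $W_0$. So $W$ is the unique largest component for $U$, and by symmetry $W'$ is the one for $V$.
\end{proof}

\begin{proposition}\label{index}
If there is a wild pair $(\OO,\mu)$, then some subgroup of index at most $N(S)$ in $\Gamma$ splits.
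\end{proposition}

\begin{proof}
Suppose not, and fix $\bu\in\OO$. For every $\Lambda$ of index at most $N(S)$, the infinite set $\Lambda\bu$ is connected, by Lemma \ref{walls}(1). So $\bu$ has a neighbor in it. By Lemma \ref{hat}, the subsurface $\widehat\bu$ is defined, and for every such $\Lambda$
\begin{equation}\label{move}
\text{there is $\lambda\in\Lambda$ such that $\lambda\bu\ne\bu$ and $\lambda\widehat\bu$ is disjoint from $\widehat\bu$.}
\end{equation}
Let $\bar S$ be $S$ with the punctures filled in.

\medskip
\step1 If $\widehat\bu$ contains a puncture, then the stabilizer of that puncture has index at most $p$ and violates \eqref{move}. If $\widehat\bu$ has positive genus, then it carries classes $v,w\in H_1(\bar S;\F_2)$ with $\la v,w\ra=1$. A subsurface disjoint from $\widehat\bu$ cannot carry $v$. So the stabilizer of $v$, which has index at most $4^g-1$, violates \eqref{move}.

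Hence $\widehat\bu$ is a compact planar surface. It is not a disc, and its complement is connected. So its boundary curves are non-separating, and $g\ge1$. Let $\alpha$ be one of these curves, oriented so that $\widehat\bu$ is on its left. Let $x$ be its class in the ultrapower of $H_1(\bar S;\Z)$, and let $v\ne0$ be its class in $H_1(\bar S;\F_2)$. The stabilizer $\Gamma_v$ has index at most $4^g-1$, so $C=\Gamma_v\bu$ is connected.

\medskip
\step2 Suppose that $\la v,\gamma v\ra=1$ for some $\gamma\in\Gamma$. For $\bv\in C$ and $\bw\in\gamma C$, the subsurfaces $\widehat\bv$ and $\widehat\bw$ have boundary curves with odd intersection number. So $\bv$ and $\bw$ are neither equal nor disjoint. Thus $C$ and $\gamma C$ are transverse, contrary to Lemma \ref{two}. It follows that the orbit of $v$ spans an isotropic subspace, and
$$[\Gamma:\Gamma_v]\le 2^g-1 .$$

Next let $\lambda,\lambda'\in\Gamma_v$ be such that $\lambda\bu$ and $\lambda'\bu$ are equal or disjoint. The curves $\lambda\alpha$ and $\lambda'\alpha$ have disjoint representatives and the same non-zero class mod $2$. So they cobound a subsurface, and $\lambda x=\pm\lambda'x$. As $C$ is connected, $\Gamma_v$ preserves $\{\pm x\}$.

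\medskip
\step3 Let $\widetilde H$ be the first integral homology of the unit tangent bundle of $S$, modulo the tangent lifts of small circles about the punctures. Let $\zeta\in\widetilde H$ be the class of the fiber. We use two consequences of the Poincar\'e--Hopf theorem. The kernel of $\widetilde H\to H_1(\bar S;\Z)$ is generated by $\zeta$ and has order $|\chi(S)|$. The tangent lifts of the oriented boundary curves of a subsurface $R\subset S$ add up to $\pm\chi(R)\zeta$.

Let $\vec\alpha$ be the tangent lift of $\alpha$, in the ultrapower of $\widetilde H$. By Step 2 its $\Gamma_v$-orbit has at most $2|\chi(S)|$ elements. So its stabilizer $\Lambda$ has index at most $2|\chi(S)|(2^g-1)\le N(S)$ in $\Gamma$. Take $\lambda\in\Lambda$ as in \eqref{move}.

The curves $\alpha$ and $\lambda\alpha$ are disjoint and homologous in $\bar S$. They cut $S$ into a subsurface $R$ on the left of $\alpha$, which contains $\widehat\bu$, and a subsurface $R'$ on the left of $\lambda\alpha$, which contains $\lambda\widehat\bu$. Since $\vec\alpha=\lambda\vec\alpha$, the number $\chi(R)$ is a multiple of $\chi(S)=\chi(R)+\chi(R')$. So $R$ or $R'$ is an annulus. Then $\bu$ is an annulus with core $\alpha$, and $\alpha$ is isotopic to $\lambda\alpha$. This gives $\lambda\bu=\bu$, contrary to \eqref{move}.
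\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
If a subgroup of index at most $\xi(S)$ splits, then (1) holds, and the induced action of $\Gamma$ on a product of at most $\xi(S)$ trees gives (2). Otherwise Proposition \ref{wild} supplies a wild pair, and we apply Proposition \ref{index} and Lemma \ref{walls}(2).
\end{proof}

We turn to optimality. Let $\Sigma$ be a compact oriented surface of genus $g$ with one boundary component. Let $M$ be its mapping class group, $\II$ its Torelli group, and $M[2]$ the kernel of the action on $H_1(\Sigma;\F_2)$. From now on, a \emph{subsurface} is a compact connected subsurface of $\Sigma$ with one boundary component. For a subsurface $R$, the group $M(R)$ of classes supported in $R$ is the mapping class group of $R$, and $\II\cap M(R)$ is its Torelli group. We write $T_c$ for the Dehn twist about $c$.

A \emph{spin structure} is a quadratic form $q$ on $H_1(\Sigma;\F_2)$ whose bilinear form is the intersection form. We write $M[q]$ for its stabilizer. The spin structures form two $M$-orbits, distinguished by the Arf invariant, of sizes $2^{g-1}(2^g\pm1)$. We have $\mathrm{Arf}(q+\la w,\cdot\ra)=\mathrm{Arf}(q)+q(w)$. For non-separating $c$, the twist $T_c$ fixes $q$ if $q(c)=1$, and sends $q$ to $q+\la c,\cdot\ra$ otherwise.

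\begin{proposition}\label{quoted}
Let $g\ge 9$.
\begin{enumerate}
\item \textup{(Berrick--Gebhardt--Paris \cite[Theorem 0.1]{BGP})} Every proper subgroup of $M$ has index at least $2^{g-1}(2^g-1)$, a number greater than $4^{g+1}/9$.
\item \textup{(Church--Putman \cite{CP}; see also \cite{CEP})} There are subsurfaces $\Sigma_I$ of genus $|I|$, for $\emptyset\ne I\subseteq\{1,\dots,g\}$, with the following properties. Up to isotopy, $\Sigma_I\subseteq\Sigma_J$ if $I\subseteq J$, and $\Sigma_{\{i\}}$ is disjoint from $\Sigma_I$ if $i\notin I$. The groups $\II\cap M(\Sigma_I)$ with $|I|=3$ generate $\II$.
\item \textup{(Hain \cite{Hain})} A finite index subgroup of $M$ containing $\II$ has finite abelianization.
\item \textup{(Harer \cite{Har}, Galatius \cite{Ga}; see also \cite{RW})} The abelianization of $M[q]$ is $\Z/4$.
\end{enumerate}
\end{proposition}

We need two consequences of (4). First, the commutator subgroup of $M[q]$ contains $\II$. Indeed, for $\mathrm{Arf}(q)=0$ the theta multiplier of Johnson and Millson \cite{JM} gives a homomorphism from the image of $M[q]$ in $\Sp_{2g}(\Z)$ to $\Z/4$, which sends $T_c$ to a generator when $q(c)=1$. For $\mathrm{Arf}(q)=1$, one gets such a homomorphism by adding a handle and restricting.

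Second, the only subgroup of index two in $M[q]$ is the kernel of the Dickson invariant of the orthogonal group $O(q)$. This kernel contains $M[2]$, and it contains no twist $T_c$ with $q(c)=1$.

\begin{lemma}\label{spin}
Let $g\ge112$ and let $q$ be a spin structure.
\begin{enumerate}
\item Any subsurface $R$ can be moved by $M[q]$ into any subsurface $R'$ of larger genus.
\item The groups $M[q]\cap M(\Sigma_I)$ with $|I|=3$ generate $M[q]$.
\item Every subgroup of index at most $8$ in $M[q]$ contains $\II$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There is a subsurface $R''\subset R'$ with the same genus and Arf invariant as $R$. Take $m\in M$ with $mR=R''$. The forms $mq$ and $q$ are isometric on $H_1(R'';\F_2)$, and also on its orthogonal complement. We correct $m$ by mapping classes supported in $R''$ and in its complement.

(2) Let $L$ be the subgroup they generate. It contains $\II$ by Proposition \ref{quoted}(2). The level two subgroup of $\Sp_{2g}(\Z)$ has generators involving at most two handles each \cite{Ig}, so $L$ contains $M[2]$. The image of $L$ in $O(q)$ contains the orthogonal group of any three handles. By Witt's theorem, that group moves any vector supported on these handles to one supported on two of them. By iteration, $L$ moves every vector to one supported on two handles. So the image of $L$ contains the transvections in all vectors with $q=1$, and these generate $O(q)$ \cite{Ta}.

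(3) It suffices to show that every homomorphism $\phi\colon M[q]\to S_8$ has abelian image. Let $|I|\le6$. By (1), $\Sigma_I$ has $16$ pairwise disjoint translates under $M[q]$. So $\phi(M[q]\cap M(\Sigma_I))$ has $16$ pairwise commuting conjugates $F_1,\dots,F_{16}$. If they were non-abelian, the chain $1\le F_1\le F_1F_2\le\cdots$ would increase strictly, giving $2^{16}\le 8!$, which is false. Hence any two of the generators in (2) have commuting images.
\end{proof}

The next lemma extends the range of \cite[Theorem 0.3]{BGP} as far as we need it. The plan of gaining a factor $5$ with each handle is taken from that paper.

\begin{lemma}\label{small}
If $g\ge116$, then every proper subgroup of $M$ of index less than $4^g-1$ fixes a spin structure.
\end{lemma}

\begin{proof}
Let $f(g)$ be the least index of a proper subgroup that fixes no spin structure. The stabilizer of a non-zero class mod $2$ has odd index $4^g-1$, so it is such a subgroup and $f(g)\le4^g-1$. We shall prove that for $g\ge113$,
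\begin{equation}\label{five}
f(g)<4^g-1\quad\Longrightarrow\quad f(g)\ge5f(g-1).
\end{equation}
This suffices. If $g\ge116$ and $f(g)<4^g-1$, then \eqref{five} gives $f(g-1)<4^{g-1}-1$. Applying it four times, we get $f(g)\ge 5^4f(g-4)>5^4\cdot4^{g-3}/9>4^g$, which is absurd.

So let $\Omega$ be the coset space of a subgroup realizing $f(g)<4^g-1$. That subgroup is maximal, so $M$ acts primitively on $\Omega$. Put $B_i=M(\Sigma_{\{i\}})$ and $K_i=M(\Sigma_{\{1,\dots,g\}\setminus\{i\}})$. The groups $B_i$ and $K_i$ commute, and all the pairs $(B_i,K_i)$ are conjugate to $(B,K)=(B_1,K_1)$. Let $\Omega'$ be the set of points not fixed by $K$. By Proposition \ref{quoted}(1), each $K$-orbit in $\Omega'$ has more than $4^g/9$ points.

\medskip
\step1 \emph{The group $\II$ fixes no point of $\Omega$.} Otherwise it acts trivially. By the congruence subgroup property \cite{Me}, the image $\bar M$ of $M$ in the symmetric group of $\Omega$ is then a quotient of some $\Sp_{2g}(\Z/n)$.

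Suppose that $\bar M$ has an abelian minimal normal subgroup. By primitivity this subgroup is regular and self-centralizing, and it is not central because $\bar M$ is perfect. As a non-central abelian chief factor of $\Sp_{2g}(\Z/n)$, it is a non-trivial module over $\F_\ell$ for some $\Sp_{2g}(\F_\ell)$. Such a module has dimension at least $2g$, so $|\Omega|\ge4^g$, a contradiction.

Thus $\bar M$ is a product of groups $\mathrm{PSp}_{2g}(\F_\ell)$ for distinct primes $\ell$. For odd $\ell$ the least degree of a faithful permutation representation of this group is $(\ell^{2g}-1)/(\ell-1)>4^g$. So $\bar M=\Sp_{2g}(\F_2)$. But by the theorems of Aschbacher and Liebeck, the only maximal subgroups of $\Sp_{2g}(\F_2)$ of index less than $4^g-1$ are the groups $O(q)$. This contradicts the choice of $\Omega$. (For these facts on classical groups see \cite[Table 3.5.C and Sections 5.2, 5.4]{KL}.)

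\medskip
\step2 \emph{No point stabilizer in $K$ fixes a spin structure on $\Sigma_{\{2,\dots,g\}}$.} If the stabilizer of $x$ fixes $q$, then $x\in\Omega'$ and the stabilizer has index at most $8$ in $K[q]$. By Lemma \ref{spin}(3), $\II\cap K$ fixes $x$. Being normal in $K$, it fixes $Kx$ pointwise. So each $\II\cap K_i$ fixes more than a ninth of $\Omega$. As $g>27$, some point is fixed by $\II\cap K_i$ for four values of $i$. Every three-element set $I$ omits one of these values. By Proposition \ref{quoted}(2), the point is fixed by $\II$, contrary to Step 1.

\medskip
\step3 Let $P$ be an orbit of $B\times K$ in $\Omega'$, and let $\ell_P$ be the common size of the $B$-orbits in $P$. The group $K$ permutes these orbits transitively. We claim that there is more than one. Otherwise the image of $K$ in the symmetric group of $P$ acts freely, so its order is less than $4^g$. Its proper subgroups then have order at most $8$. This image is perfect, so its Sylow subgroups are proper, and its order divides $840$. This is impossible, since the order exceeds $4^g/9$.

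So the stabilizer in $K$ of a $B$-orbit is a proper subgroup. By Step 2 it fixes no spin structure, whence $|P|\ge\ell_P f(g-1)$. This proves \eqref{five} if $\sum_P\ell_P\ge5$.

\medskip
\step4 Assume that $\sum_P\ell_P\le4$. Write $B=\la T_a,T_{a'}\ra$, where $a$ and $a'$ meet once, and put $u=T_aT_{a'}^{-1}$. Take a four-holed sphere with connected complement and with $a$ as a boundary curve. The lantern relation \cite{FM} reads
\begin{equation}\label{lantern}
T_a=(T_{d_1}T_{c_1}^{-1})(T_{d_2}T_{c_2}^{-1})(T_{d_3}T_{c_3}^{-1}).
\end{equation}
Each bracket is a product of two conjugates of $u$, as one sees from a curve meeting $c_i$ and $d_i$ once each. Each of the six twists is conjugate into $K$ by an element centralizing $T_a$.

If a power $T_a^j$ acts trivially on $\Omega'$, then it acts trivially on $\Omega$. Indeed, its support is fixed pointwise by $K$ and is invariant under the centralizer of $T_a$. By \eqref{lantern} the support is fixed pointwise by $T_a$, so it is empty.

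It follows that $T_a^2$ acts non-trivially on $\Omega'$. Otherwise the squares of all non-separating twists act trivially on $\Omega$. The twists $T_1,T_2,T_3$ about a chain of three curves then act through $S_4$. If $\alpha,\beta$ bound a neighborhood of the chain, then $T_\alpha T_\beta=(T_1T_2T_3)^4$ acts trivially, and so does $T_\alpha T_\beta^{-1}$. These last elements generate $\II$ \cite{Jo}, which contradicts Step 1. In particular, $T_a$ moves every point of some $K$-orbit in $\Omega'$, and so it moves more than a ninth of $\Omega$.

Next, $u$ acts non-trivially on $\Omega'$. Otherwise its conjugates $u_i\in B_i$ have pairwise disjoint supports, since $u_j\in K_i$ for $j\ne i$. Then $u$ moves at most $|\Omega|/g$ points, and $T_a$ moves at most $6|\Omega|/g<|\Omega|/9$ points.

Hence, by the braid relation, $T_a$ and $T_{a'}$ do not commute on some $P$. So $\ell_P$ is $3$ or $4$. If $\ell_P=3$, then $T_a$ acts on each $B$-orbit in $P$ as a transposition, and $B$ fixes the rest of $\Omega'$. Then $T_a^2$ is trivial on $\Omega'$, which was excluded.

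If $\ell_P=4$, then $P=\Omega'$. As $B$ has cyclic abelianization, it acts on each of its orbits in $\Omega'$ as $A_4$ or $S_4$. A point $x\in\Omega'$ is fixed by neither $K_1$ nor $B_1$, hence by no $K_i$. So for every $i$, its stabilizer in $B_i$ has index $4$ and is self-normalizing. If a product $\beta_1\cdots\beta_g$ with $\beta_i\in B_i$ fixes $x$, then each $\beta_i$ normalizes that stabilizer, and therefore fixes $x$. Thus the orbit of $x$ under $B_1\times\dots\times B_g$ has $4^g>|\Omega|$ points, a contradiction.
\end{proof}

We can now construct the example. Let $g\ge120$. Consider the ordered pairs $b=(\alpha,\beta)$ of disjoint non-separating curves that form the boundary of a genus two surface in $\Sigma$. Up to isotopy they form a single $M$-orbit, and each lies in a subsurface of genus three. Put $\bar b=(\beta,\alpha)$, and let $M_b$ be the stabilizer of $b$. A suitable hyperelliptic mapping class $\iota_b$ acts as $-1$ on homology and takes $b$ to $\bar b$. In particular, $\iota_b\in M[2]$.

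\begin{defn}\label{example}
Let $A$ be the group with a generator $t_b$ for each pair $b$, subject to $t_{\bar b}=t_b^{-1}$ and to $[t_b,t_{b'}]=1$ whenever $b$ and $b'$ lie in disjoint subsurfaces. Put $G=A\rtimes M$, where $mt_bm^{-1}=t_{mb}$. For a subsurface $R$, let $G(R)$ be generated by $M(R)$ and the $t_b$ with $b$ in $R$.
\end{defn}

The groups $G(R)$ and $G(R')$ commute when $R$ and $R'$ are disjoint. The group $G$ is finitely presented, since $M$ is finitely presented, $M_b$ is finitely generated, and the relations of $A$ fall into finitely many $M$-orbits.

Let $S$ be obtained by gluing a disc with $p$ punctures to $\Sigma$, and let $j\colon M\to\MCG(S)$ be the induced map. For $n\ge1$, extend $j$ to $G$ by
\begin{equation}\label{homs}
\rho_n(t_{(\alpha,\beta)})=j(T_\alpha T_\beta^{-1})^n .
\end{equation}
For a fixed pair, these multitwists are pairwise non-conjugate, and hence so are the $\rho_n$. When $p=0$ the $\rho_n$ are surjective.

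\begin{theorem}\label{lower}
No subgroup of index less than $4^g-1$ in $G$ splits.
\end{theorem}

\begin{proof}
Let $H$ be such a subgroup, and let $\Omega=G/H$, with base point $x_0$. By Lemma \ref{small}, the stabilizer $M_x$ of a point is either $M$ or a subgroup of index at most two in some $M[q]$. So $M[2]$ acts trivially on $\Omega$. Since $\iota_b$ inverts $t_b$, the element $t_b^2$ acts trivially too.

\medskip
\step1 \emph{We may assume that $M$ fixes no point.} The group $M_b$ fixes no spin structure, since every spin structure vanishes on some non-separating curve disjoint from $b$. So $M_b$ has the same fixed set in $\Omega$ as $M$. This set is therefore invariant under every $t_b$, and hence under $G$. If it is non-empty, then $M$ acts trivially, all the $t_b$ act alike, and $|\Omega|\le2$. In that case we replace $H$ by $H\cap(A\rtimes M[q])$, with $q$ in the smaller orbit. This subgroup has index at most $4^g-2^g$, it splits if $H$ does, and $M$ fixes none of its cosets.

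We can now choose an $M$-equivariant map $x\mapsto q_x$ from $\Omega$ to the set of spin structures. Since $|\Omega|<4^g$, its image is a single orbit and its fibers have at most two points.

\medskip
\step2 \emph{For $b=(\alpha,\beta)$ and $x\in\Omega$, the form $q_{t_bx}$ equals $q_x$ or $T_\alpha q_x$.} Put $q=q_x$ and write $q_{t_bx}=q+\la w,\cdot\ra$. The vector $w$ is fixed by $M_b\cap M_x$. Let $v$ be the class of $\alpha$ mod $2$. The two sides of $\alpha\cup\beta$ carry subspaces $L,L'$ with $L+L'=v^\perp$. Each of them is the sum of $\la v\ra$ and a non-degenerate subspace of dimension at least four, and so is spanned by its vectors with $q=1$.

These vectors are represented by curves $c$ disjoint from $b$. For two such curves $c,c'$ with different classes, $T_cT_{c'}$ lies in $M_b\cap M_x$. This gives $\la w,c\ra c=\la w,c'\ra c'$, so $\la w,c\ra=0$. Thus $w$ is orthogonal to $v^\perp$, that is, $w\in\{0,v\}$. If $w=v$, then equality of the Arf invariants gives $q(v)=0$, and so $q_{t_bx}=T_\alpha q$.

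\medskip
\step3 \emph{Every homomorphism $H\to\Q$ is zero.} Such a homomorphism has the form $h\mapsto\theta(h,x_0)$ for a cocycle $\theta\colon G\times\Omega\to\Q$, that is, a map with $\theta(\gamma\delta,x)=\theta(\gamma,\delta x)+\theta(\delta,x)$. We show that $\theta$ is a coboundary. By Proposition \ref{quoted}(3) we may subtract a coboundary so that $\theta$ vanishes on $M\times\Omega$. Put $\theta_b(x)=\theta(t_b,x)$. Then $\theta_{mb}(mx)=\theta_b(x)$ for $m\in M$. Taking $m=\iota_b$ gives $\theta_{\bar b}=\theta_b$, and the relation $t_{\bar b}t_b=1$ then gives
\begin{equation}\label{anti}
\theta_b(t_bx)=-\theta_b(x).
\end{equation}

Suppose that $t_bx\in Mx$. The points of $Mx$ in the fiber of $x$ are $x$ and $T_cx$, where $c$ is any curve disjoint from $b$ with $q_x(c)=1$. By Step 2 we get $t_bx\in M_bx$. As $\theta_b$ is $M_b$-invariant, \eqref{anti} gives $\theta_b(x)=0$. If $M$ is transitive on $\Omega$, we are done.

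Otherwise there are two $M$-orbits $\Omega^+$ and $\Omega^-$, and $x\mapsto q_x$ is injective on each. Suppose that $x,x'\in\Omega^+$ and that $t_bx,t_{b'}x'\in\Omega^-$. We claim that $\theta_b(x)=\theta_{b'}(x')$. Moving $(b',x')$ by $M$, we may assume that $x'=x$. By Lemma \ref{spin}(1), we may also assume that $b$ and $b'$ lie in disjoint subsurfaces. By Step 2, the points $t_bx$ and $t_{b'}x$ then lie in one orbit of $M_b\cap M_{b'}$. Hence
$$\theta(t_bt_{b'},x)=\theta_b(t_{b'}x)+\theta_{b'}(x)=\theta_{b'}(x)-\theta_b(x).$$
The left side is symmetric in $b,b'$ and the right side is antisymmetric, which proves the claim. Let $\kappa$ be the common value. By \eqref{anti}, $\theta$ is the coboundary of the function equal to $0$ on $\Omega^+$ and to $\kappa$ on $\Omega^-$.

\medskip
\step4 \emph{The groups $H\cap G(\Sigma_I)$ with $|I|\le12$ generate $H$.} Let $q=q_{x_0}$ and let $\Phi\subset\Omega$ be the fiber over $q$. Call an element \emph{local} if it lies in some $G(\Sigma_I)$ with $|I|\le4$.

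Write $h\in H$ as a word in the $t_b$ and the elements of $M$, and follow the trajectory of $x_0$ as the letters are applied from right to left. Suppose that a letter $t_b$, with $b=(\alpha,\beta)$, is applied at the point $x$. By Lemma \ref{spin}(1), there is $m\in M$ such that $mx\in\Phi$ and $mb$ lies in $\Sigma_{\{1,2,3,4\}}$. By Step 2, for some $\epsilon\in\{0,1\}$ the local element $y=T_{m\alpha}^\epsilon t_{mb}$ takes $mx$ into $\Phi$. Replace this letter by $m^{-1}T_{m\alpha}^{-\epsilon}\,y\,m$.

Do this for every such letter, and multiply out adjacent letters from $M$. Each resulting element of $M$ takes a point of $\Phi$ into $\Phi$, so it lies in $M[q]$. By Lemma \ref{spin}(2), it is a product of local elements of $M[q]$. Thus $h$ is a product of local elements along which the trajectory of $x_0$ stays in $\Phi$.

If the trajectory visits a second point of $\Phi$, then some local element $r$ takes $x_0$ to that point, and we insert $rr^{-1}$ at each visit. This expresses $h$ as a product of elements of $H$, each of which is a product of at most three local elements.

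\medskip
\step5 Suppose that $H$ acts on a simplicial tree with no fixed point. Subdivide the tree so that there are no inversions, and choose a finite generating set of $H$ from the groups in Step 4. By Serre's lemma \cite[Section I.6.5]{Se}, some generator or product of two generators is hyperbolic. Call it $h$. For any generator $h'$, both $h$ and $h'$ lie in some $G(\Sigma_J)$ with $|J|\le36$.

By Lemma \ref{spin}(1), there are $m_1,m_2,m_3\in M[q]$ such that the $m_i\Sigma_J$ are pairwise disjoint. Since $M_{x_0}$ has index at most two in $M[q]$, some $m=m_i^{-1}m_k$ with $i\ne k$ lies in $H$. Then $m\Sigma_J$ is disjoint from $\Sigma_J$, so the hyperbolic element $mhm^{-1}$ commutes with both $h$ and $h'$. Its axis is therefore the axis of $h$, and $h'$ acts on this axis by a translation.

As $h'$ was arbitrary, all of $H$ acts on the axis of $h$ by translations. This gives a non-zero homomorphism $H\to\Z$, contrary to Step 3.
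\end{proof}

Theorem \ref{main}(1) is the closed case of Theorem \ref{upper}(1). Theorem \ref{main}(2) is given by Theorem \ref{lower} and the homomorphisms \eqref{homs}.

\end{document}
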